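\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{rigiditytheorem}{Rigidity Theorem~\ref{thm:rigidity}}
\newtheorem*{faithfultheorem}{Faithfulness Theorem~\ref{thm:faithful}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\trot}{\widetilde{\mathrm{rot}}}
\newcommand{\Shat}{\widehat{\Sigma}}
\newcommand{\Sbar}{\overline{\Sigma}}
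\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}

\title[Big mapping class groups on the circle]{Big mapping class groups on the circle:\\ rigidity in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping class group of an orientable surface of infinite type acts faithfully on the circle if and only if the surface has exactly one puncture. For every such surface we show that, apart from degenerate actions and some finite covers in genus one, each action is semiconjugate to the action on one of at most two simple circles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected oriented surface of infinite type without boundary, and let $\Gamma$ be its orientation-preserving mapping class group. A \emph{puncture} of $\Sigma$ is an isolated planar end. This paper is about homomorphisms $\Gamma\to\Homeo^+(S^1)$, which are never assumed to be continuous.

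For the plane minus a Cantor set, actions on the circle were built by Calegari \cite{Cal} and by Bavard--Walker \cite{BW1}. Calegari--Chen \cite[Theorem~6.1]{CC1} proved that all nontrivial actions of this group are semiconjugate, up to orientation, to one minimal action, on what they call the \emph{simple circle}. Bavard--Walker \cite{BW2} extended their construction to the stabilizer of a puncture in an arbitrary surface. So $\Gamma$ has a simple circle whenever $\Sigma$ has exactly one puncture, and there are uncountably many such surfaces. We prove a rigidity theorem for all of them, and we show that no other big mapping class group acts faithfully on the circle. There is no hypothesis on the genus or on the space of ends.

\medskip

In finite type, Mann--Wolff \cite{MW} proved rigidity for a once-punctured closed surface of genus at least $2$, and Ba--Clay--Ghaswala \cite{BCG} obtained related results in low genus. We use the theorem of Mann--Wolff, as well as their idea of computing Euler numbers on the point-pushing subgroup. The abstract of a lecture of Chen \cite{Chen} announces a treatment of once-punctured surfaces of finite genus minus a Cantor set. We know of no written account, and the finite genus case of our Rigidity Theorem may overlap with that work.

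\medskip

{\noindent \bf Statement of Results.}
In \S~2--3 we collect facts about actions on the circle, and define the simple circle of a surface with one puncture. In \S~4--6 we develop the main tools. One is a fixed point theorem for surface braid groups, the Collar Lemma~\ref{lem:collar}. The other is a description of the stabilizer of a point with countable orbit.

\medskip

In \S~7 we prove the main result. If $\Sigma$ has exactly one puncture, let $\Sbar$ be the surface obtained by filling in all its other planar ends. There is a forgetful map $\Gamma\to\Mod(\Sbar)$.

\begin{rigiditytheorem}
Let $\Sigma$ be a surface of infinite type and genus $g\le\infty$ with exactly one puncture. Up to a change of orientation, every $\rho:\Gamma\to\Homeo^+(S^1)$ satisfies one of the following.
\begin{enumerate}
\item $\rho$ is semiconjugate to the action on the simple circle of $\Sigma$; or $g=1$ and $\rho$ is semiconjugate to the unique lift of this action to the $k$-fold cover, for some $k$ prime to $6$.
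\item $g\ge2$ and $\rho$ is semiconjugate to the action, through $\Mod(\Sbar)$, on the simple circle of $\Sbar$.
\item $\rho$ is degenerate: it is trivial if $g=0$ or $3\le g<\infty$; it is semiconjugate to an action that factors through $\Mod(\Sbar)=\SL_2(\Z)$ if $g=1$; it factors through $\Z/10$ if $g=2$; and it kills every Dehn twist if $g=\infty$.
\end{enumerate}
\end{rigiditytheorem}

The case $g=0$ is the theorem of Calegari--Chen. In infinite genus a degenerate action need not be trivial, since $\Gamma$ can map onto $\mathbb{Q}$ by work of Domat \cite{Dom}. We do not classify the actions that kill every Dehn twist.

Let $N$ be the subgroup generated by mapping classes supported in dividing disks (\S~5). The proof has four steps.
\begin{enumerate}
\item By the Collar Lemma, $N$ has a global fixed point as soon as the part of $N$ supported in a disk about the puncture has one.
\item In finite genus, if there is no such fixed point, each short ray determines $k$ points of the circle. Their cyclic order is forced, and it determines the action.
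\item In infinite genus the action lifts to the line on the group generated by Dehn twists, and the twist about the puncture becomes translation by an integer $t$. If $t\ne0$, the lantern relation shows that the Euler numbers of point-pushing subgroups are maximal.
\item If $t=0$, roots of boundary twists and countable orbits show that Dehn twists act trivially.
\end{enumerate}

\medskip

In \S~8 we turn to all the other surfaces.

\begin{faithfultheorem}
Let $\Sigma$ be any surface of infinite type. Then $\Gamma$ embeds in $\Homeo^+(S^1)$ if and only if $\Sigma$ has exactly one puncture.
\end{faithfultheorem}

The two theorems together list all faithful minimal actions of all big mapping class groups on the circle. They are the simple circles and, in genus one, their covers of degree prime to $6$.

\section{Fixed points and Euler numbers}

All actions preserve orientation. We refer to \cite{Ghys,Nav} for the following background. A group acting on the circle with no finite orbit has a unique minimal set, and collapsing its gaps gives the \emph{minimal model} of the action. Two such actions are semiconjugate exactly when their minimal models are conjugate. An action with a finite orbit is semiconjugate to the action by rotations given by its rotation numbers. A finitely generated group acting on the line has either a closed discrete orbit, or a unique minimal set, contained in every nonempty closed invariant set.

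\begin{lemma}\label{lem:fix}
Let $X$ be the line or the circle, and let $H,H'\le\Homeo^+(X)$.
\begin{enumerate}
\item If $X$ is the line or $f$ has a fixed point, then $\Fix(f^m)=\Fix(f)$ for all $m\neq0$.
\item If $H'$ normalizes $H$ and each has a global fixed point, then they have a common one.
\item Suppose $H$ is generated by elements with fixed points, finitely many if $X$ is the line, and $H$ has no global fixed point. Then $H$ has a unique minimal set $M$, and every homeomorphism that centralizes $H$ and has a fixed point fixes $M$ pointwise. In particular, $H$ does not commute with any of its conjugates.
\item If $X$ is the circle and $H,H'$ commute, then $[H,H]$ or $[H',H']$ has a global fixed point. In particular, $[H,H]$ has one if $H$ commutes with one of its conjugates.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. For (2), the set $\Fix(H)$ is closed and $H'$-invariant. A point of $\Fix(H')$ lies either in this set or in a complementary interval, whose endpoints are then fixed by both groups.

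For (3), an element with a fixed point acts trivially on any closed discrete invariant set. So $H$ has no closed discrete orbit, and $M$ exists. The fixed set of a centralizing element is closed and $H$-invariant, so it is empty or contains $M$. A commuting conjugate of $H$ would therefore have a global fixed point, which is impossible.

For (4), if $H$ has a finite orbit, then $[H,H]$ fixes it pointwise. Otherwise $H'$ preserves the minimal set $M$ of $H$ and acts on the minimal model. There each element of $H'$ is trivial or has no fixed point. By H\"older's theorem the image of $H'$ is abelian, so $[H',H']$ fixes $M$ pointwise.
\end{proof}

\begin{lemma}\label{lem:reverse}
Let $G$ act on the circle, and let $f,h\in G$ satisfy $hfh^{-1}=f^{-1}$. Suppose that $f$ has a fixed point and countably many conjugates, and that $h$ fixes every point with countable $G$-orbit. Then $f$ acts trivially.
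\end{lemma}
\begin{proof}
The endpoints of the components of $S^1-\Fix(f')$, as $f'$ runs over the conjugates of $f$, form a countable invariant set. So $h$ preserves each component $J$ of $S^1-\Fix(f)$. Then $f$ and $f^{-1}$ move points of $J$ in the same direction, so there is no such $J$.
\end{proof}

The next observation is also used in \cite{MW}.

\begin{lemma}\label{lem:compare}
Let $\pi$ be a normal subgroup of $G$, and let $\rho_0$ be an action of $G$ for which $\rho_0(\pi)$ is minimal and has trivial centralizer in $\Homeo^+(S^1)$. If $\rho$ is an action of $G$ and $\rho|_\pi$ is semiconjugate to $\rho_0|_\pi$, then $\rho$ is semiconjugate to $\rho_0$.
\end{lemma}
\begin{proof}
The minimal set of $\rho(\pi)$ is $G$-invariant. After collapsing its gaps and conjugating, $\rho=\rho_0$ on $\pi$. Then $\rho_0(f)^{-1}\rho(f)$ centralizes $\rho_0(\pi)$ for every $f\in G$.
\end{proof}

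Let $F$ be a compact oriented surface with $\chi(F)<0$, and let $\pi_1(F)$ act on the circle. Let $P\subset F$ be an essential pair of pants, with boundary loops $\alpha,\beta,\gamma$ chosen according to the orientation so that $\alpha\beta\gamma=1$. Lift their actions to $\R$. The product of the lifts is translation by an integer $t$, and one defines
\[
\eu(P)=t-\trot(\tilde\alpha)-\trot(\tilde\beta)-\trot(\tilde\gamma),
\]
where $\trot$ is the translation number. The \emph{Euler number} $\eu(F)$ is the sum of $\eu(P)$ over a pants decomposition, and does not depend on the decomposition; see \cite[\S2.1]{MW}.

\begin{thm}[Matsumoto \cite{Mat2}; Burger--Iozzi--Wienhard {\cite[\S4]{BIW}}]\label{thm:BIW}
We have $|\eu(F)|\le|\chi(F)|$. The actions with $\eu(F)=|\chi(F)|$ form one semiconjugacy class. Up to orientation, it contains the holonomy of every complete hyperbolic structure on the interior of $F$.
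\end{thm}

\section{The simple circle}

Subsurfaces are closed subsets with compact boundary. We write $\Gamma_W$ for the subgroup of $\Gamma$ supported in a subsurface $W$, and $T_c$ for the Dehn twist about a curve $c$. Standard facts about mapping class groups of compact surfaces can be found in \cite{FM}. In particular, these groups are perfect in genus at least $3$.

In this section $\Sigma$ has exactly one puncture $p$, and $\Shat=\Sigma\cup\{p\}$ is either of infinite type or closed of genus at least $2$. Point-pushing identifies $\pi=\pi_1(\Shat,p)$ with the kernel of $\Gamma\to\Mod(\Shat)$.

Call an action of $\pi$ \emph{Fuchsian} if, for one of the orientations of the circle, $\eu(F)=|\chi(F)|$ for all $F$ in some exhaustion of $\Shat$ by essential compact subsurfaces. A semiconjugacy class is determined by the rotation numbers and the quantities $\trot(\tilde f\tilde h)-\trot(\tilde f)-\trot(\tilde h)$ \cite{Mat1}, and hence by its restrictions to finitely generated subgroups. So by Theorem~\ref{thm:BIW}, every Fuchsian action is semiconjugate, up to orientation, to the action on $\partial\mathbb{H}^2$ given by a hyperbolic structure of the first kind on $\Shat$. This last action is minimal and faithful. Its centralizer fixes the attracting point of every hyperbolic element, so is trivial.

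Let $\Sigma^\circ$ be the surface obtained by replacing $p$ with a boundary circle $\partial$. Its mapping class group $\Gamma^\circ$ is a central extension of $\Gamma$ by $\langle T_\partial\rangle$. Let $\TT\le\Gamma^\circ$ be generated by Dehn twists. Suppose an action $\rho$ of $\Gamma$ lifts to an action $\tilde\rho$ of $\TT$ on $\R$. Then we put
\[
\tau(c)=\trot(\tilde\rho(T_c)).
\]
Note that $\tau(\partial)$ is an integer.

\begin{lemma}\label{lem:lantern}
Let $P\subset\Shat$ be an essential pair of pants. If $\tau$ vanishes on every curve of $\Sigma$ that is isotopic in $\Shat$ to a cuff of $P$, then $\eu(P)=\tau(\partial)$, up to a sign depending only on conventions.
\end{lemma}
\begin{proof}
Isotope $P$ to contain $p$, and let $a,b,c$ be its cuffs. The lantern relation reads
\begin{equation}\label{eq:lantern}
(T_{a'}T_a^{-1})(T_{b'}T_b^{-1})(T_{c'}T_c^{-1})=T_\partial,
\end{equation}
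where $a',b',c'$ are obtained by moving $a,b,c$ across $p$. The three factors project to the boundary loops of $P$ in $\pi$. Each has translation number zero, because $\trot$ is additive on commuting elements.
\end{proof}

Give $\Sigma$ a complete hyperbolic structure of the first kind. The \emph{conical circle} is the circle of geodesics that start at the cusp $p$, and $\Gamma$ acts on it \cite{BW2}. As in the Nielsen--Thurston construction \cite{SW}, the group $\Gamma^\circ$ acts on its universal cover, with $T_\partial$ generating the deck group. The twist about any other essential curve $c$ has a fixed point, namely a ray that spirals onto $c$. By Lemma~\ref{lem:lantern}, the action of $\pi$ on the conical circle is Fuchsian.

\begin{defn}
The \emph{simple circle} of $\Sigma$ is the minimal model of the action of $\Gamma$ on the conical circle.
\end{defn}

For the plane minus a Cantor set this is the simple circle of \cite{CC1}. For closed $\Shat$ it is the standard action of \cite{MW}, by the next proposition.

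\begin{prop}\label{prop:simple}
The action of $\Gamma$ on the simple circle is faithful. Up to orientation, it is semiconjugate to every action of $\Gamma$ whose restriction to $\pi$ is Fuchsian.
\end{prop}
\begin{proof}
The second assertion is Lemma~\ref{lem:compare}. Since $\pi$ is normal and acts faithfully, an element of the kernel centralizes $\pi$. It therefore fixes every curve of $\Shat$ with its orientation, and is trivial in $\Mod(\Shat)$ by the Alexander method \cite{FM,HMV}. So it lies in $\pi$, and is trivial.
\end{proof}

\section{Braids and collars}

Let $F$ be a compact connected oriented surface with nonempty boundary, and let $Q$ be a finite set of at least three interior points. An \emph{arc} is an isotopy class of embedded arcs that join two distinct points of $Q$ and otherwise miss $Q$. Disjoint arcs have no common endpoint. Let $\sigma_a$ be the half twist about an arc $a$.

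The sum of the strands of a braid is a class in $H_1(F)$. \emph{A braid is a product of half twists and their inverses exactly when this class is zero.} Indeed, killing the half twists turns the braid group into the fundamental group of the symmetric product of $F$, which is $H_1(F)$.

\begin{lemma}\label{lem:generate}
Let $\mathcal{G}$ be a connected simplicial graph in the interior of $F$ with vertex set $Q$, whose complementary regions are disks and collars of boundary circles. Then the group generated by the half twists about the edges of $\mathcal{G}$ acts transitively on arcs. In particular it contains every half twist.
\end{lemma}
\begin{proof}
Call this group $H$. Adjacent edges satisfy $\sigma_e\sigma_{e'}(e)=e'$, so all edges lie in one $H$-orbit $\mathcal{O}$. Let $D$ be a disk neighborhood of a spanning tree. The half twists about the edges of the tree generate the braid group of $D$ \cite{Ser}, so every arc in $D$ lies in $\mathcal{O}$.

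A neighborhood of $\mathcal{G}$ consists of $D$ and one band for each remaining edge. Any arc $a$ can be isotoped into this neighborhood, and we induct on the number $\ell\ge1$ of times it runs over a band. If $\ell=1$, then $a\cap D$ is a pair of disjoint segments from the feet of a band to two points of $Q$. The braid group of $D$ is transitive on such pairs, so it takes $a$ to an edge.

If $\ell\ge2$, some components of $a\cap D$ are chords of $D$. Let $q\in Q$ be different from the endpoints of $a$. The two terminal segments of $a$ do not disconnect any region cut out by the chords. So there is a path in $D$ from $q$ to a chord, otherwise missing $a$ and $Q$. Follow $a$ from either end to this path, and then follow the path to $q$. This gives arcs $a',a''$ with fewer than $\ell$ band crossings, and $a=\sigma_{a'}^{\pm1}(a'')$. By induction $a',a''\in\mathcal{O}$, so $a\in\mathcal{O}$.
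\end{proof}

The use of roots of central elements in the next lemma, and again later, follows Clay--Ghaswala \cite{CG}; see also \cite{BCG}.

\begin{lemma}\label{lem:six}
Let the braid group $B_6$ of a disk with six marked points act on the line, and let $e$ be an arc. Suppose some point is fixed by $\sigma_e$ and by every $\sigma_a$ with $a$ disjoint from $e$. Then $B_6$ has a global fixed point.
\end{lemma}
\begin{proof}
Choose disks $D_2\subset D_3\subset D_6$, where $D_i$ contains $i$ marked points, $D_2$ is a neighborhood of $e$, and $D_6$ is the whole disk. Let $T_i$ be the twist about $\partial D_i$. Every half twist is conjugate to $\sigma_e$, so has a fixed point. The braid group of $D_3$ commutes with a conjugate. By Lemma~\ref{lem:fix}(3) it has a global fixed point, so $T_2$ and $T_3$ have a common fixed point.

Now consider
\[
w=(T_6T_3^{-1})(T_3T_2^{-1})^{-3}.
\]
This is a braid in the annulus $D_6-D_2$. Three of its points go once around the annulus, and the fourth goes three times around in the opposite direction. So $w$ is a word in half twists about arcs disjoint from $e$, and it has a fixed point. By Lemma~\ref{lem:fix}(2) the commuting elements $w,T_2,T_3$ have a common fixed point, which is then fixed by $T_6$.

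Finally, $B_6$ is generated by roots of $T_6$. In the standard generators, it is generated by $\delta=\sigma_1\cdots\sigma_5$ and $\delta\sigma_1$, and $\delta^6=(\delta\sigma_1)^5=T_6$. Apply Lemma~\ref{lem:fix}(1).
\end{proof}

\begin{defn}
An \emph{arc action} assigns to each arc $a$ a homeomorphism $s_a\in\Homeo^+(S^1)$, in such a way that
\begin{enumerate}
\item $s_{\sigma_b(a)}=s_bs_as_b^{-1}$ for all arcs $a,b$; and
\item for each disk $D\subset F$ with six marked points, the $s_a$ with $a\subset D$ have a common fixed point.
\end{enumerate}
\end{defn}

Condition (1) implies the commutation and braid relations. So $\sigma_a\mapsto s_a$ defines an action of the braid group of each disk in $F$. By Lemma~\ref{lem:generate}, the $s_a$ generate a finitely generated group, in which they are all conjugate.

Now fix disjoint collars $A_0,\dots,A_b$ of the boundary circles of $F$, with boundaries missing $Q$. Let $F'$ be a slightly smaller copy of $F$, obtained by removing thinner collars. Call $Q$ \emph{fine} if each $A_j$ contains less than a third of $Q$, and $Q$ is the vertex set of a simplicial triangulation of some such $F'$ in which every edge meeting $\partial F'$ lies in some $A_j$. Fineness depends only on the numbers of points in each $A_j$ and in the rest of $F$. By subdividing, we obtain fine sets for which all these numbers exceed any given bound.

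\begin{lemma}[Collar Lemma]\label{lem:collar}
Let $Q$ be fine, and let an arc action be given. If $x\in S^1$ is fixed by $s_a$ for every arc $a$ contained in one of the collars $A_j$, then $x$ is fixed by every $s_a$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:generate}, there are edges $e$ of the triangulation for which $s_e$ moves $x$. For each of them let $J_e$ be the component of $S^1-\Fix(s_e)$ containing $x$; it is an interval by condition (2). Choose $e$ so that $J=J_e$ is maximal under inclusion. The edge $e$ does not meet $\partial F'$.

Let $e'$ be an edge disjoint from $e$. Since $s_{e'}$ commutes with $s_e$, it either preserves $J$ or moves $J$ off itself. In the second case $J_{e'}$ strictly contains $J$, contrary to maximality. So $s_{e'}$ preserves $J$.

The edges disjoint from $e$ form the $1$-skeleton of a deformation retract of $F'-e$. This graph is connected, and its complementary regions are triangles, collars, and the open star of $e$, which is a disk. So Lemma~\ref{lem:generate} applies to it in the complement of a thin neighborhood of $e$. Hence the endpoints of $J$ are fixed by $s_a$ for every arc $a$ disjoint from $e$, and also by $s_e$.

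Next let $e'$ be an edge adjacent to $e$. Choose a disk containing $e\cup e'$ with six marked points. Its braid group $B_6$ has a global fixed point. If $B_6$ moved an endpoint $y$ of $J$, its action on the component of $S^1-\Fix(B_6)$ containing $y$ would contradict Lemma~\ref{lem:six}. So $s_{e'}$ preserves $J$.

Thus $J$ is invariant under the group generated by all the $s_a$. They are all conjugate to $s_e$ in this group, so none has a fixed point in $J$. But those coming from the collars fix $x\in J$.
\end{proof}

\section{Dividing disks}

A \emph{Cantor disk} in $\Sigma$ is a subsurface homeomorphic to a closed disk minus an interior Cantor set. Adapting the terminology of \cite{CC1,CC2}, we call it a \emph{dividing disk} if it is disjoint from some other Cantor disk. We often use the fact that two disjoint homeomorphic subsurfaces, each with one boundary circle, are exchanged by a mapping class.

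\begin{lemma}\label{lem:disk}
If $D$ is a Cantor disk, then $\Gamma_D$ is perfect. If $D$ is a dividing disk, then $\Fix(\Gamma_D)=\Fix(T_{\partial D})\ne\emptyset$ for every action of $\Gamma$ on the circle.
\end{lemma}
\begin{proof}
The mapping class group of $D$ is a central extension, by $\langle T_{\partial D}\rangle$, of that of the plane minus a Cantor set. The latter group is perfect and generated by involutions \cite[Lemmas~6.4, 6.6, 6.8 and Proposition~6.9]{CC1}. Twists about boundaries of Cantor disks containing a proper part of the ends of $D$ are all conjugate in $\Gamma_D$. The lantern relation writes $T_{\partial D}$ as a product of three of these and three of their inverses. So $\Gamma_D$ is perfect.

If $D$ is dividing, $\Gamma_D$ commutes with a conjugate and has a global fixed point by Lemma~\ref{lem:fix}(4). It is generated by elements whose squares are powers of $T_{\partial D}$, so Lemma~\ref{lem:fix}(1) finishes the proof.
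\end{proof}

For the rest of this section $\Sigma$ has exactly one puncture $p$. Write $\Sigma=S-K-\{p\}$, where $S$ has no planar ends and $K\subset S$ is closed, totally disconnected and without isolated points. Thus $\Sbar=S-\{p\}$ and $\Shat=S-K$. We assume $K\neq\emptyset$, which is automatic in finite genus, and regard Cantor disks as disks in $S$.

A \emph{pointed disk} is a disk $A\subset S$ with $p$ in its interior, with $\partial A\cap K=\emptyset$, and with points of $K$ both inside and outside. All pointed disks lie in one $\Gamma$-orbit. Let $N$ be the normal subgroup of $\Gamma$ generated by the groups $\Gamma_D$ for all dividing disks $D$. Let $N_A$ be generated by those with $D\subset A$. Both groups are perfect, and in any action of $\Gamma$ they are generated by elements with fixed points.

In finite genus, the Purity Theorem of Calegari--Chen \cite{CC2} says that a normal subgroup of $\Gamma$ either fixes $K$ pointwise or contains the kernel of $\Gamma\to\Mod(\Sbar)$. In particular, $N$ equals this kernel. In infinite genus the following will be enough.

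\begin{lemma}\label{lem:kernel}
$N$ contains the kernel of $\pi\to\pi_1(S,p)$.
\end{lemma}
\begin{proof}
The kernel is normally generated by pushes $T_{\partial A}T_{\partial D}^{-1}$, where $D$ is a dividing disk and $A$ is a neighborhood of $D$ and of an arc from $D$ to $p$. Cover $D\cap K$ by two disjoint dividing disks $D_1,D_2\subset D$. Extend the arc inside $D$ to reach them, and let $A_1,A_2$ be the resulting pointed disks. The lantern relation gives $T_{\partial A}=T_{\partial A_1}T_{\partial A_2}$ in $\Gamma/N$. Enlarge $D$, away from the arc, to a dividing disk $D'$ containing more of $K$. Then $A,A_1,A_2$ lie in one $\Gamma_{D'}$-orbit, so the three twists are equal in $\Gamma/N$. Hence they are trivial there.
\end{proof}

\begin{prop}\label{prop:N}
Let $\Gamma$ act on the circle, and let $A$ be a pointed disk. If $N_A$ has a global fixed point, then so does $N$.
\end{prop}
\begin{proof}
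Exhaust $S-\{p\}$ by compact connected subsurfaces $F$ that meet $K$ and have $\partial F\cap K=\emptyset$. Since every end of $S$ is nonplanar, we may arrange that one boundary circle is a small loop about $p$, and that all the others are nonseparating in $S$. By compactness of the circle, it suffices to find for each $F$ a point fixed by $\Gamma_D$ for all dividing disks $D\subset F$.

Choose disjoint collars $A_0,\dots,A_b$ in $F$, with $A_0$ next to $p$. Choose them so that $K$ misses their boundaries, but meets each $A_j$ and the rest of $F$. Let $N_j$ be generated by the $\Gamma_D$ with $D\subset A_j$. The group $N_0$ is conjugate to $N_A$. For $j>0$ the annulus $A_j$ is nonseparating, so it lies in a larger annulus that has points of $K$ on both sides of $A_j$. Mapping classes supported there take $A_j$ to either of two disjoint parallel subannuli. So $N_j$ commutes with a conjugate, and has a global fixed point by Lemma~\ref{lem:fix}(4). By Lemma~\ref{lem:fix}(2) there is a point $x$ fixed by all the $N_j$.

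Let $D\subset F$ be a dividing disk. Cover $K\cap F$ by finitely many disjoint small dividing disks $B_q$, indexed by their centers $q\in Q$, and missing $\partial D$ and each $\partial A_j$. Any $B_q$ can be replaced by two smaller disks, so we may assume that $Q$ is fine.

Identify each pair $(B_q,B_q\cap K)$ with a standard model, and trivialize the tangent bundle of $F$. Moving the disks along a braid, without rotating them, defines a homomorphism from the braid group of $(F,Q)$ to $\Gamma$. Let $s_a$ be the resulting action of $\sigma_a$ on the circle. Braids in a disk with six marked points go to classes supported in a dividing disk. So this is an arc action, by Lemma~\ref{lem:disk}. Half twists in $A_j$ go to $N_j$, so by the Collar Lemma every $s_a$ fixes $x$.

The group $\Gamma_{B_q}$ fixes $x$ when $B_q\subset A_0$. Conjugating by half twists, we see that it does so for every $q$. Now $T_{\partial D}$ is the product of the image of the full twist braid in $D$ and of powers of the $T_{\partial B_q}$. So $T_{\partial D}$ fixes $x$, and by Lemma~\ref{lem:disk} so does $\Gamma_D$.
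\end{proof}

\section{Countable orbits}

In this section $\Sigma$ is any surface of infinite type, and $H\le\Gamma$ is a subgroup of countable index. The first lemma adapts a diagonal argument of Dixon--Neumann--Thomas \cite{DNT}.

\begin{lemma}\label{lem:DNT}
If $W_1,W_2,\dots$ is a locally finite family of disjoint subsurfaces, then $H$ contains $[\Gamma_{W_i},\Gamma_{W_i}]$ for some $i$.
\end{lemma}
\begin{proof}
Let $G_i$ be the group of homeomorphisms supported in $W_i$, and for $I\subset\mathbb{N}$ let $G_I=\prod_{i\in I}G_i$. Replace $H$ by its preimage in $G_{\mathbb{N}}$, and suppose that for every $i$ there are $a_i,b_i\in G_i$ with $[a_i,b_i]\notin H$.

List the cosets of $H$ as $C_1,C_2,\dots$, and partition $\mathbb{N}$ into infinite sets $I_1,I_2,\dots$. Some $C_k$ projects onto $G_{I_k}$. Otherwise we could choose an element whose $I_k$-component avoids the projection of $C_k$ for every $k$, and it would lie in no coset. For $I=I_k$ the group $H$ then projects onto $G_I$, so $H\cap G_I$ is normal in $G_I$, of countable index.

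For $J\subset I$ let $a_J=\prod_{i\in J}a_i$. There are distinct $J,J'$ with $h=a_Ja_{J'}^{-1}\in H$, and we may assume that there is some $i\in J-J'$. Then $[a_i,b_i]=[h,b_i]\in H$, a contradiction.
\end{proof}

\begin{prop}\label{prop:core}
Every subsurface of finite type lies in a connected subsurface $F_0$ of finite type with the following properties.
\begin{enumerate}
\item $[\Gamma_W,\Gamma_W]\le H$ for every connected subsurface $W$ of finite type disjoint from $F_0$.
\item Each complementary component $U$ of $F_0$ has one boundary circle. Either $U$ has infinitely many punctures, or $U$ has no punctures and infinite genus, or $U$ is a Cantor disk and $\Gamma_U\le H$.
\end{enumerate}
\end{prop}
\begin{proof}
If (1) failed for every term of an exhaustion, we could find a locally finite family of disjoint subsurfaces contradicting Lemma~\ref{lem:DNT}. Property (1) persists when $F_0$ is enlarged. By the classification of surfaces we can then arrange (2), apart from the condition $\Gamma_U\le H$.

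Call an end \emph{bad} if it lies in a Cantor disk, but in no Cantor disk $D$ with $\Gamma_D\le H$. If some Cantor disk contained infinitely many bad ends, there would be disjoint Cantor disks $D_i$ converging to an end with $\Gamma_{D_i}\not\le H$. These groups are perfect, so this contradicts Lemma~\ref{lem:DNT}. Hence the bad ends form a countable $H$-invariant set. But an end in a Cantor disk has uncountable $\Gamma$-orbit, and therefore uncountable $H$-orbit. So there are no bad ends.

By compactness, the ends of each complementary Cantor disk $U$ are covered by finitely many disjoint Cantor disks $D\subset U$ with $\Gamma_D\le H$. Add the rest of $U$ to $F_0$.
\end{proof}

\section{Rigidity}

\begin{thm}[Rigidity]\label{thm:rigidity}
Let $\Sigma$ be a surface of infinite type and genus $g\le\infty$ with exactly one puncture. Up to a change of orientation, every $\rho:\Gamma\to\Homeo^+(S^1)$ satisfies one of the following.
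\begin{enumerate}
\item $\rho$ is semiconjugate to the action on the simple circle of $\Sigma$; or $g=1$ and $\rho$ is semiconjugate to the unique lift of this action to the $k$-fold cover, for some $k$ prime to $6$.
\item $g\ge2$ and $\rho$ is semiconjugate to the action, through $\Mod(\Sbar)$, on the simple circle of $\Sbar$.
\item $\rho$ is degenerate: it is trivial if $g=0$ or $3\le g<\infty$; it is semiconjugate to an action that factors through $\Mod(\Sbar)=\SL_2(\Z)$ if $g=1$; it factors through $\Z/10$ if $g=2$; and it kills every Dehn twist if $g=\infty$.
\end{enumerate}
\end{thm}

\subsection{Finite genus}

Let $g<\infty$, so that $S$ is closed and $K$ is a Cantor set. A \emph{short ray} is an isotopy class of properly embedded lines in $\Sigma$ from $p$ to a point of $K$. A family of short rays is \emph{disjoint} if it has disjoint representatives with distinct endpoints in $K$. Such a family is cyclically ordered at $p$, and this is also its order on the conical circle.

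We use three facts from \cite[\S6]{CC1} and \cite[\S2.2]{CC2}. For a Cantor disk $D$, the group $\Gamma_D$ is transitive on rays from a given point of $\partial D$ to $D\cap K$. The group $\Gamma$ is transitive on positively ordered disjoint $m$-tuples of short rays, as one sees by enclosing such a tuple in a pointed disk. Finally, the graph whose vertices are short rays and whose edges are disjoint pairs is connected.

\begin{lemma}\label{lem:transitive}
Let $R$ be a nonempty finite disjoint family of short rays. Let $u,u'$ be short rays, each disjoint from $R$, that leave $p$ in the same complementary sector of $R$. Then $u$ is taken to $u'$ by a product of classes supported in dividing disks that miss $R$.
\end{lemma}
\begin{proof}
Take a ray in that sector which runs beside a ray of $R$ to a nearby point of $K$. It is disjoint from $R$, $u$ and $u'$, so we may assume that $u$ and $u'$ are disjoint. Isotope them to share an initial segment. A thin neighborhood of the rest of $u\cup u'$ is a dividing disk $D$ missing $R$, and some element of $\Gamma_D$ takes $u$ to $u'$.
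\end{proof}

Until the end of Proposition~\ref{prop:cover}, fix an action $\rho$ in which the groups $N_A$ have no global fixed point. As in \cite{CC1}, we locate the short rays on the circle using subgroups of their stabilizers. We use minimal sets in place of the homological argument given there.

By Lemma~\ref{lem:fix}(3), each $N_A$ has a unique minimal set $M_A$. If $A'\subset A$, then $M_{A'}\subset M_A$. For a short ray $r$ let
\[
Z(r)=\bigcap_{A\supset r}M_A .
\]
Any two pointed disks containing $r$ contain a third, so $Z(r)$ is nonempty and compact. It depends equivariantly on $r$. Let $N_r$ be generated by the groups $\Gamma_D$ for dividing disks $D$ that miss $r$. Each such $D$ misses some $A\supset r$. So $N_r$ fixes $Z(r)$ pointwise, again by Lemma~\ref{lem:fix}(3).

\begin{lemma}
If $r$ and $s$ are disjoint, then $Z(r)\cap Z(s)=\emptyset$.
\end{lemma}
\begin{proof}
The stabilizer $H$ of a common point contains $N_r$ and $N_s$. By Lemma~\ref{lem:transitive}, $N_r$ is transitive on rays disjoint from $r$, so $N_u\le H$ for each such ray $u$. Repeat the argument with $(u,r)$ in place of $(r,s)$. By connectivity, $N_u\le H$ for every short ray $u$. Every dividing disk misses some short ray, so $N\le H$, a contradiction.
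\end{proof}

Given a disjoint family $r_1,\dots,r_m$, go around the circle and record the letter $i$ on each visit to $Z(r_i)$, merging consecutive equal letters. The sets $Z(r_i)$ are compact and disjoint, so this gives a finite cyclic word.

\begin{lemma}\label{lem:word}
After a possible change of orientation, there is $k\ge1$ such that the word of every positively ordered disjoint family with $m\ge2$ is $(12\cdots m)^k$.
\end{lemma}
\begin{proof}
By transitivity the word depends only on $m$. We first show that adjacent letters belong to cyclically consecutive rays. Otherwise there are a positively ordered disjoint family $(r,u,s,v)$ and an open interval $J$ with one endpoint in $Z(r)$ and the other in $Z(s)$, such that $J$ misses all four sets. Classes supported in dividing disks that miss $r\cup s$ fix the endpoints of $J$. So by Lemma~\ref{lem:transitive}, $J$ misses $Z(u')$ for every ray $u'$ disjoint from $r$ and $s$. By transitivity, every disjoint pair has such an interval. Now take an uncountable disjoint family of rays, for instance the radial segments to a Cantor set on a circle around $p$. The intervals of distinct pairs in this family are disjoint, which is impossible.

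So the word is a closed walk on an $m$-cycle, and we must show that it never reverses direction. Let $c$ be the number of adjacencies between the letters of $r$ and $s$ in the word of a positively ordered triple $(r,s,u)$. Consider the word $w$ for $m=4$. Deleting the letter $3$ does not change the number of adjacencies between $1$ and $2$, so $w$ has $c$ of them. By symmetry it has $c$ adjacencies between $2$ and $3$. Deleting the letter $2$ instead shows that $w$ has exactly $c$ subwords $123$ or $321$. These account for all the adjacencies at the letter $2$. So the walk does not reverse at $2$, nor by symmetry at any letter. Thus $w$ is $(1234)^k$ or its reverse. The other values of $m$ follow by deleting letters.
\end{proof}

Choose a ray $s$ disjoint from $r$. Then $Z(s)$ divides $Z(r)$ into $k$ blocks, and we let $P(r)$ be the set of their $k$ initial points. By Lemma~\ref{lem:word}, two disjoint choices of $s$ give the same blocks. Any two choices are disjoint from a third, so $P(r)$ depends only on $r$. The map $P$ is equivariant, and Lemma~\ref{lem:word} holds with $P$ in place of $Z$. A ping-pong argument now extends this to rays that intersect.

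\begin{lemma}\label{lem:pingpong}
Fix a short ray $r_0$. If distinct rays $r_1,\dots,r_m$ in the orbit $\pi r_0$ are positively ordered on the conical circle, then the sets $P(r_i)$ are disjoint and occur in the order $(12\cdots m)^k$.
\end{lemma}
\begin{proof}
Exhaust $S-K$ by complements $F$ of finitely many disjoint dividing disks, chosen so that $r_0\cap F$ is an initial segment. It suffices to treat the orbit of $r_0$ under the free group $\pi_1(F,p)$. Choose a rose based at $p$ which is a spine of $F$ and meets $r_0$ only at $p$. Its complementary regions in $S$ are disks, each meeting $K$.

Inside these disks draw disjoint segments to distinct points of $K$, one from each corner at $p$ and one from the midpoint of each side. The segments from the corners are short rays, and we take $r_0$ to be one of them. For an oriented petal $h$, let $r_h^-$ and $r_h^+$ be the rays that follow $h$ to its midpoint and then turn right and left respectively. Let $X$ be the set of all these rays. Around $p$, the rays $r_h^-,r_h^+$ occur in this order between the two corner rays next to $h$. Together with all the corner rays they form a disjoint family. So by Lemma~\ref{lem:word}, the points of $P(X)$ occur in the cyclic order of $X$, repeated $k$ times.

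Let $\bar h$ be the reverse of $h$, and let $\alpha_h=\alpha_{\bar h}^{-1}$ be the push of $p$ along $h$. Then
\[
\alpha_h(r_h^+)=r_{\bar h}^-,\qquad \alpha_h(r_h^-)=r_{\bar h}^+.
\]
List the preimage of $P(X)$ in $\R$ as an increasing sequence $(z_i)_{i\in\Z}$. Likewise list the preimage of $X$ in the universal cover of the conical circle as $(y_i)_{i\in\Z}$, so that $y_i$ and $z_i$ belong to the same ray. We can lift the two actions of $\alpha_h$ so that they agree on one index belonging to $r_h^+$. They then agree on all indices belonging to $r_h^\pm$. Doing this for one orientation of each petal lifts both actions of $\pi_1(F,p)$.

In both actions, $\alpha_h$ takes each open interval from an $r_h^+$-point to the next $r_h^-$-point onto an open interval from an $r_{\bar h}^-$-point to the next $r_{\bar h}^+$-point, with the same indices. Let $i$ be an index belonging to $r_0$, and let $w$ be a nontrivial reduced word. By induction on the length of $w$, there is $j$ with
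\[
wy_i\in(y_j,y_{j+1})\quad\text{and}\quad wz_i\in(z_j,z_{j+1}),
\]
where $j$ belongs to $r_{\bar h}^-$ if $\alpha_h$ is the leftmost letter of $w$. It follows that $wy_i\mapsto wz_i$ is a well-defined increasing bijection between the preimages of the two orbits. It respects the rays to which the points belong, and this proves the lemma.
\end{proof}

\begin{prop}\label{prop:cover}
The action $\rho$ is semiconjugate to a lift of the action on the simple circle to its $k$-fold cover.
\end{prop}
\begin{proof}
The group $N_A$ has no finite orbit, so we may assume that $\rho$ is minimal. Let $Y$ be the union of the sets $P(r)$ for $r\in\pi r_0$. Let $\theta:Y\to Y$ send each point to the next point of the same $P(r)$. By Lemma~\ref{lem:pingpong}, $\theta$ preserves cyclic order and commutes with $\pi$. Moreover $Y/\theta$ is isomorphic to $\pi r_0$ as a cyclically ordered $\pi$-set.

A finite index subgroup of $\pi$ with a fixed point would preserve a cut of $Y$, hence a cut of $\pi r_0$. It would then fix a point of the conical circle, which is impossible for a Fuchsian action. So $\pi$ has a unique minimal set. This set is $\Gamma$-invariant, so $\pi$ acts minimally and $Y$ is dense. Thus $\theta$ extends to a homeomorphism of order $k$, and $S^1/\theta$ is $\pi$-equivariantly homeomorphic to the simple circle.

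The centralizer of $\rho(\pi)$ acts freely, so it is abelian. It therefore descends to $S^1/\theta$, where it is trivial. So it equals $\langle\theta\rangle$. The group $\Gamma$ normalizes it, and centralizes it because conjugation preserves rotation numbers. Hence $\Gamma$ acts on $S^1/\theta$, and Proposition~\ref{prop:simple} applies.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $k>1$. The action on the simple circle lifts to the $k$-fold cover if and only if $g=1$ and $k$ is prime to $6$. The lift is then unique.
\end{lemma}
\begin{proof}
The group $\Gamma^\circ$ acts on the $k$-fold cover, with $T_\partial$ generating the deck group. So the lifts are the actions $f\mapsto T_\partial^{-\phi(f)}f$, where $\phi:\Gamma^\circ\to\Z/k$ is a homomorphism with $\phi(T_\partial)=1$.

If $g\ge2$, take a pair of pants with nonseparating cuffs. If $g=0$, take any essential pair of pants. In either case $T_{a'},T_{b'},T_{c'}$ are conjugate to $T_a,T_b,T_c$ in \eqref{eq:lantern}, so $\phi(T_\partial)=0$.

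If $g=1$, then $\Gamma^\circ$ maps onto the mapping class group $B_3$ of the one-holed torus. The kernel is isomorphic to $N$, so is perfect. Thus $H_1(\Gamma^\circ)=\Z$, and $T_\partial$ is $12$ times a generator by the chain relation.
\end{proof}

\subsection{Infinite genus}

Here $g=\infty$. For use in \S~8 we allow any finite number $n\ge0$ of punctures. Let $\Sigma^\circ$ be obtained by replacing them with boundary circles $\partial_1,\dots,\partial_n$. Let $\TT$ be the group generated by Dehn twists in $\Sigma^\circ$. It is the direct limit of the groups $\Mod(F)$ over compact subsurfaces $F$, so it is perfect. Fix an action $\rho$ of $\Gamma$, and pull it back to $\TT$.

\begin{lemma}\label{lem:lift}
The action of $\TT$ has a unique lift $\tilde\rho$ to $\R$. We have $\tau(c)=0$ in each of the following cases: $c$ is nonseparating; $c$ bounds a dividing disk; $c=\partial_i$ and $n\ge2$; or $c$ is separating with genus at least $3$ on both sides.
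\end{lemma}
\begin{proof}
Let $C$ be a compact subsurface of genus $6$ with one boundary circle. The group $\Mod(C)$ is perfect and commutes with a conjugate, so it has a global fixed point. Hence the Euler class vanishes on it. By Harer stability \cite{Har}, $H_2(\Mod(C))\to H_2(\Mod(F))$ is onto for every compact connected $F\supset C$. Since $\TT$ is perfect, $H^2(\TT;\Z)=\mathrm{Hom}(H_2(\TT),\Z)$, so the Euler class vanishes on $\TT$. Thus a lift exists, and it is unique because $\TT$ is perfect.

Uniqueness of lifts also gives the following.
\begin{equation}\label{eq:perfect}
\text{If $T_c$ lies in a perfect subgroup of $\TT$ with a global fixed point on $S^1$, then $\tau(c)=0$.}
\end{equation}
In the first three cases, $c$ lies in a subsurface of genus $3$, cut off by one curve, that is disjoint from a homeomorphic copy of itself. The twists in this subsurface generate a perfect group, whose image in $\Gamma$ commutes with a conjugate. In the last case, the twists on the two sides of $c$ generate commuting perfect groups, both containing $T_c$. In every case Lemma~\ref{lem:fix}(4) and \eqref{eq:perfect} apply.
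\end{proof}

\begin{lemma}\label{lem:roots}
Let $F$ be a compact surface with $b\ge1$ boundary circles and genus at least $b+3$. Then $\Mod(F)$ is generated by elements whose squares are products of boundary twists.
\end{lemma}
\begin{proof}
Realize the closed surface of the same genus as a branched double cover of the torus, trivial over a one-holed torus. The covering involution has at least $b$ fixed points and exchanges two disjoint handles. Remove disks about $b$ fixed points, and adjust the involution near the boundary. This gives $\iota\in\Mod(F)$ whose square is a product of boundary twists. These twists are central, so it suffices to show that $\iota$ normally generates $\Mod(F)$.

We use an argument of Lanier--Margalit \cite{LM}. Let $a,a'$ be curves in one of the two handles that meet once. In the quotient by the normal closure, $T_a=T_{\iota(a)}$ commutes with $T_{a'}$, and the braid relation gives $T_a=T_{a'}$. By conjugation the same holds for any two curves meeting once, so all nonseparating twists become equal. These twists generate $\Mod(F)$. The quotient is thus cyclic and perfect, so it is trivial.
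\end{proof}

\begin{prop}\label{prop:zero}
If $\tau(\partial_i)=0$ for all $i$, then $\rho$ kills every Dehn twist. In particular this holds if $n\ne1$.
\end{prop}
\begin{proof}
Let $x$ be a point with countable $\Gamma$-orbit, and apply Proposition~\ref{prop:core} to its stabilizer $H$. The subsurface $F_0$ contains all the punctures, so it gives a compact subsurface $F\subset\Sigma^\circ$. By subdividing, we may assume that the complementary Cantor disks are dividing. By adding handles from a component of infinite genus, we may assume that Lemma~\ref{lem:roots} applies to $F$.

By Lemma~\ref{lem:lift} and the hypothesis, $\tau$ vanishes on every boundary circle of $F$. So the boundary twists have a common fixed point in $\R$. By Lemmas~\ref{lem:roots} and~\ref{lem:fix}(1), $\Mod(F)$ fixes this point, so it has a global fixed point on the circle.

The boundary twists also fix $x$. Indeed, $T_{\partial_i}$ is trivial in $\Gamma$, and $\Gamma_U\le H$ for each complementary Cantor disk $U$. If $U$ has infinite genus, then $T_{\partial U}$ lies in a perfect group $\Gamma_W$ with $W$ compact and disjoint from $F_0$. By the same two lemmas, $\Mod(F)$ fixes $x$. As $F$ is arbitrarily large, $\TT$ fixes every point with countable orbit.

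Now let $a,a'$ be nonseparating curves in disjoint handles, and put $f=T_aT_{a'}^{-1}$. It has a fixed point and countably many conjugates, and an element of $\TT$ conjugates it to its inverse. By Lemma~\ref{lem:reverse} it acts trivially. It normally generates $\TT$, as in the proof of Lemma~\ref{lem:roots}.
\end{proof}

\subsection{Proof of the Rigidity Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Suppose first that $g<\infty$. If $N_A$ has no global fixed point, Proposition~\ref{prop:cover} and Lemma~\ref{lem:degree} give (1). Otherwise $N$ has a global fixed point, by Proposition~\ref{prop:N}. If $\rho$ has no finite orbit, its minimal set lies in $\Fix(N)$, so its minimal model kills $N$. If it has a finite orbit, the associated action by rotations kills $N$. Either way $\rho$ is semiconjugate to an action $\rho'$ of $\Gamma/N=\Mod(\Sbar)$. This settles $g=1$. If $g=0$, then $\Gamma=N$ has a global fixed point and is generated by involutions, so $\rho$ is trivial.

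For $g\ge2$, Mann--Wolff \cite[Theorem~1.1]{MW} show that an action of $\Mod(\Sbar)$ is either semiconjugate, up to orientation, to the standard one, or factors through $\Z/10$, being trivial if $g\ge3$. If $\rho'$ is of the first kind we have (2). Otherwise, take a symmetry of $S$ of order $3$ with a fixed point. Place $p$ at that point, and choose $K$ to be invariant. The resulting element of $\Gamma$ has rotation number zero, so it lies in the kernel of $\rho$. It moves points of $K$, so $\rho$ kills $N$ by the Purity Theorem. The theorem of Mann--Wolff now applies to $\rho$ itself and gives (3).

Suppose next that $g=\infty$, and let $t=\tau(\partial)\in\Z$. If $t=0$, Proposition~\ref{prop:zero} gives (3). So let $t\neq0$. By uniqueness of the lift, $\tau$ is constant on $\Gamma$-orbits of curves. In particular it takes the same value on the boundaries of all pointed disks $A$.

Assume that $K=\emptyset$ or $\tau(\partial A)=0$. Exhaust $\Shat$ by compact subsurfaces $F$ of genus at least $3$, each of whose boundary circles cuts off either a dividing disk or a subsurface of infinite genus. Cut $F$ into pants along nonseparating curves. By Lemmas~\ref{lem:lift} and~\ref{lem:lantern}, all these pants have the same Euler number $\pm t$. Theorem~\ref{thm:BIW} forces $|t|=1$. So the action of $\pi$ is Fuchsian, and Proposition~\ref{prop:simple} gives (1).

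Finally assume that $\tau(\partial A)\ne0$. Let $W$ be a compact subsurface of genus $3$ outside $A$, with $\partial A$ as a boundary circle. By \eqref{eq:perfect}, the perfect group $\Mod(W)$ has no global fixed point. It commutes with $N_A$, which therefore has one by Lemma~\ref{lem:fix}(4). So does $N$, by Proposition~\ref{prop:N}. The action has no finite orbit, since $\Mod(W)$ has none, and its minimal model kills $N$. By Lemma~\ref{lem:kernel}, $\pi$ acts on the minimal model through $\pi_1(S,p)$.

Exhaust $S$ by compact subsurfaces $F\ni p$ of genus at least $3$ whose boundary circles each cut off infinite genus. Each $F$ can be isotoped off $K$, by shrinking it to a neighborhood of a spine that misses $K$. The computation above then gives $\eu(F)=\pm t\,|\chi(F)|$. So the action of $\pi_1(S,p)$ is Fuchsian. Lemma~\ref{lem:compare}, applied with $\rho_0$ the action of $\Gamma$ on the simple circle of $\Sbar$, gives (2).
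\end{proof}

\begin{rmk}
The theorem does not extend to the stabilizer of one puncture $p$ among several. Let $2\le g<\infty$, and suppose there are finitely many other punctures, at least one. Fill in $K$ and $p$, and make the other punctures into cone points of order $m$. The stabilizer of $p$ acts on the boundary of the universal cover of this orbifold. The push of $p$ around another puncture has rotation number $\pm1/m$, so these actions fall into infinitely many semiconjugacy classes.
\end{rmk}

\section{Faithful actions}

\begin{thm}[Faithfulness]\label{thm:faithful}
Let $\Sigma$ be any surface of infinite type. Then $\Gamma$ embeds in $\Homeo^+(S^1)$ if and only if $\Sigma$ has exactly one puncture.
\end{thm}

The main case that remains is that of infinitely many punctures.

\begin{prop}\label{prop:infinite}
Suppose $\Sigma$ has infinitely many punctures. In every action $\rho$ of $\Gamma$ on the circle, half twists about disjoint arcs between punctures have the same image.
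\end{prop}
\begin{proof}
Regard the punctures as marked points. The braid group of a disk with finitely many punctures commutes with a conjugate. So its commutator subgroup has a global fixed point, by Lemma~\ref{lem:fix}(4).

Two disjoint arcs lie in a disk $D$ with six punctures, where their half twists are the standard generators $\sigma_1,\sigma_3$. The element $\sigma_1\sigma_3^{-1}$ has a fixed point and countably many conjugates. It is conjugated to its inverse by $h=\Delta\sigma_5^{-6}$, where $\Delta$ is the half turn of the first four points. Note that $h$ has exponent sum zero. By Lemma~\ref{lem:reverse}, it suffices to show that $h$ fixes each point $x$ with countable orbit. Let $H$ be the stabilizer of $x$, and take $F_0\supset D$ as in Proposition~\ref{prop:core}.

\emph{Step 1: a surface with fine marked points.} Let $U$ be a complementary component of $F_0$ without punctures. We choose a pair of pants $P_U\subset U$ with $\partial U$ as one cuff, and an element $h_U\in H$, supported in $U$, that preserves $P_U$ and exchanges its other two cuffs. If $U$ is a Cantor disk, let those cuffs bound Cantor disks, and use $\Gamma_U\le H$. If $U$ has infinite genus, let $P_U$ be one of two pairs of pants glued along two cuffs to form a two-holed torus. Let $h_U$ exchange these two cuffs by a half turn in each pair of pants. After an isotopy it lies in a perfect group $\Gamma_W$ with $W$ compact and disjoint from $F_0$, so $h_U\in H$.

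Let $F$ be the union of $F_0$, the pants $P_U$, and an annulus along $\partial U$ in each component $U$ with punctures. There is at least one such component, and these annuli may contain as many punctures as we like. So we can choose $F$ and collars $A_j$ such that the marked points are fine, and such that the collar of a boundary circle in a component $U$ with punctures lies in the interior of $U$. Let $A_0\subset U_0$ be one of these collars.

\emph{Step 2: an arc action.} Let $\sigma_*$ be a half twist about an arc in $U_0-F$. For arcs $a\subset F$ put
\[
s_a=\rho(\sigma_a\sigma_*^{-1}).
\]
This is an arc action. Condition (1) holds because $\sigma_*$ commutes with all the $\sigma_a$. Condition (2) holds because the elements $\sigma_a\sigma_*^{-1}$, for $a$ in a given disk, lie in the commutator subgroup of the braid group of a larger disk.

Let $\BB$ be generated by all the $s_a$, and $\BB_j$ by those with $a\subset A_j$. Since $\rho(h)\in\BB$, it suffices to show that $\BB$ fixes $x$. Suppose not, and let $I$ be the component of $S^1-\Fix(\BB)$ containing $x$. It is an interval or the whole circle. For $a\subset A_0$, the element $\sigma_a\sigma_*^{-1}$ is a commutator in a connected subsurface of finite type inside $U_0$, so $s_a$ fixes $x$. The $s_a$ are all conjugate in $\BB$, so each of them has a fixed point in $I$.

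\emph{Step 3: each $\BB_j$ has a global fixed point in $I$.} Suppose that $A_j$ is the collar of a circle in a component with punctures. The elements $s_as_{a'}^{-1}$ with $a,a'\subset A_j$ come from commutators in $\Gamma_{A_j}$, so they fix $x$. They generate a normal subgroup of $\BB_j$, and together with any one $s_a$ they generate $\BB_j$. Now apply Lemma~\ref{lem:fix}(2) on $I$.

Otherwise $A_j$ is the collar of a cuff of some $P_U$. The element $h_U$ preserves $F$ and commutes with $\sigma_*$, so it normalizes $\BB$. It also fixes $x$, so it preserves $I$. It takes $A_j$ to a collar of the other cuff. Choose a collar $A'$ of that cuff which is disjoint from $A_j$ and has the same number of marked points. Some braid in $F$ takes $h_U(A_j)$ to $A'$. After composing with a push of a marked point in $F-A'$, we may assume that its class in $H_1(F)$ is zero. It is then a word in half twists. Hence $\BB_j$ commutes with its conjugate by some element of $\BB\rho(h_U)$, and this element preserves $I$. The group $\BB_j$ is generated by finitely many $s_a$, by Lemma~\ref{lem:generate}. So it has a global fixed point in $I$, by Lemma~\ref{lem:fix}(3).

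The groups $\BB_j$ commute, so they have a common fixed point in $I$. By the Collar Lemma this point is fixed by $\BB$, contrary to the definition of $I$.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose $\Sigma$ has finite genus $g$ and a finite number $n\neq1$ of punctures. Then every action of $\Gamma$ on the circle kills a nontrivial element of finite order.
\end{prop}
\begin{proof}
Here $\Sigma$ is a closed surface $S$ minus a Cantor set and $n$ points. A finite group acting on $S$ with an invariant set of $n$ points embeds in $\Gamma$, since we may choose the Cantor set to be a union of free orbits. Finite subgroups of $\Homeo^+(S^1)$ are cyclic, so we are done if there is such a group that is not cyclic. For $g\le1$, use the dihedral group of order $2n$, or of order $4$ if $n=0$.

Let $g\ge2$. Take a sphere with $i$ cone points of order $2$ and $j$ of order $3$, where $(i,j)=(2,g/2+1)$ if $g$ is even, and $(i,j)=(4,(g-1)/2)$ if $g$ is odd. Choose standard generators $x_1,x_2,\dots$ of its orbifold group, with $x_1$ of order $3$ and with $x_2$ and the last generator of order $2$. Map them to elements of the same orders in the symmetric group $\mathfrak{S}_3$, with product $1$, so that the images of $x_3,x_4,\dots$ generate. This is possible because the product of all but the last image is odd, and hence an involution. By Riemann--Hurwitz the associated branched cover has genus $g$, so $\mathfrak{S}_3$ acts on $S$. The preimage of a disk around the first two cone points is an invariant pair of pants $P$, and its complement is connected.

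There is an orbit of size $2$, and there are orbits of sizes $3$ and $6$ outside $P$. So we are done unless $n\equiv1\bmod3$. In that case place the Cantor set and $n-1$ punctures invariantly outside $P$, and place the last puncture $p$ at a generic point of $P$. By the Birman exact sequence, $\Gamma$ contains the orbifold group
\[
G=\pi_1^{\mathrm{orb}}(P/\mathfrak{S}_3)=\langle x_1\rangle*\langle x_2\rangle,
\]
in which the point-pushing group $\pi_1(P,p)$ is normal of index $6$.

Since $n\ge2$, there is a second pair of pants, disjoint from $P$, that contains one puncture and has connected complement. It lies in the $\Gamma$-orbit of $P$, so $\pi_1(P,p)$ commutes with a conjugate. Its commutator subgroup therefore has a nonempty fixed set. The group $G$ acts on this set through a virtually abelian quotient, so it preserves a probability measure. Hence the rotation number is a homomorphism on $G$.

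The element $(x_1x_2)^2$ is the push around a cuff of $P$. It has the form $T_{a'}T_a^{-1}$ for disjoint nonseparating curves $a,a'$. These twists commute and are conjugate, so $\rot((x_1x_2)^2)=0$. Since $x_2$ has order $2$ and $x_1$ has order $3$, it follows that $\rot(x_1)=0$. So $x_1$ acts trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
If there is exactly one puncture, the action on the simple circle is faithful by Proposition~\ref{prop:simple}. If there are infinitely many, no action is faithful, by Proposition~\ref{prop:infinite}. For a finite number $n\ne1$, use Proposition~\ref{prop:zero} in infinite genus and Proposition~\ref{prop:finite} in finite genus.
\end{proof}

\begin{corr}
Let $\Sigma$ be any surface of infinite type. Up to conjugacy and orientation, $\Gamma$ has no faithful minimal action on the circle if the number of punctures is not $1$. With one puncture and $g\neq1$ it has exactly one. With one puncture and $g=1$ it has exactly one for each positive integer $k$ prime to $6$.
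\end{corr}
\begin{proof}
A minimal action is its own minimal model. In Theorem~\ref{thm:rigidity}, the minimal models in (1) are faithful, and are distinguished by the orders of their centralizers. Those in (3) are not faithful. The one in (2) kills $N$ unless $\Sbar=\Sigma$, in which case it is the one in (1).
\end{proof}

The degenerate actions in infinite genus are the only part of the classification for one puncture that we have not reduced to finite type.

\begin{quest}
Let $\Sigma$ have infinite genus. Does every action of $\Gamma$ on the circle that kills all Dehn twists preserve a probability measure?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BCG} I. Ba, A. Clay and T. Ghaswala, \emph{Rigidity of braid group actions on $\R$ and of low-genus mapping class group actions on $S^1$}, arXiv:2312.10727.

\bibitem{BW1} J. Bavard and A. Walker, \emph{The Gromov boundary of the ray graph}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7647--7678.

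\bibitem{BW2} J. Bavard and A. Walker, \emph{Two simultaneous actions of big mapping class groups}, arXiv:1806.10272.

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, \emph{Higher Teichm\"uller spaces: from $\SL(2,\R)$ to other Lie groups}, Handbook of Teichm\"uller Theory, Vol.~IV, Eur. Math. Soc., 2014; arXiv:1004.2894.

\bibitem{Cal} D. Calegari, \emph{Circular groups, planar groups, and the Euler class}, Geom. Topol. Monogr. \textbf{7} (2004), 431--491.

\bibitem{CC1} D. Calegari and L. Chen, \emph{Big mapping class groups and rigidity of the simple circle}, arXiv:1907.07903.

\bibitem{CC2} D. Calegari and L. Chen, \emph{Normal subgroups of big mapping class groups}, arXiv:2110.07839.

\bibitem{Chen} L. Chen, \emph{Rigidity of big mapping class groups acting on the circle}, lecture abstract, Low Dimensional Actions, Institut Henri Poincar\'e, 29 April 2024.

\bibitem{CG} A. Clay and T. Ghaswala, \emph{Cofinal elements and fractional Dehn twist coefficients}, Int. Math. Res. Not. (2024).

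\bibitem{DNT} J. Dixon, P. Neumann and S. Thomas, \emph{Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. \textbf{18} (1986), 580--586.

\bibitem{Dom} G. Domat, \emph{Big pure mapping class groups are never perfect}, with an appendix with R. Dickmann, Math. Res. Lett. \textbf{29} (2022).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem{Har} J. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. \textbf{121} (1985), 215--249.

\bibitem{HMV} J. Hern\'andez Hern\'andez, I. Morales and F. Valdez, \emph{The Alexander method for infinite-type surfaces}, Michigan Math. J. \textbf{68} (2019), 743--753.

\bibitem{LM} J. Lanier and D. Margalit, \emph{Normal generators for mapping class groups are abundant}, Comment. Math. Helv. \textbf{97} (2022), 1--59.

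\bibitem{MW} K. Mann and M. Wolff, \emph{Rigidity of mapping class group actions on $S^1$}, Geom. Topol. \textbf{24} (2020), 1211--1223.

\bibitem{Mat1} S. Matsumoto, \emph{Numerical invariants for semiconjugacy of homeomorphisms of the circle}, Proc. Amer. Math. Soc. \textbf{98} (1986), 163--168.

\bibitem{Mat2} S. Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. \textbf{90} (1987), 343--358.

\bibitem{Nav} A. Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

\bibitem{Ser} V. Sergiescu, \emph{Graphes planaires et pr\'esentations des groupes de tresses}, Math. Z. \textbf{214} (1993), 477--490.

\bibitem{SW} H. Short and B. Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. \textbf{46} (2000), 279--312.

\end{thebibliography}

\end{document}
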